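# $T$-optimal designs for discrimination between two rational models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct optimal designs for deciding whether a response curve is a sum of $n$ Emax (Langmuir) terms or needs more. All $2n+1$ parameters of the rival model are free, so the $T$-criterion contains a nonconvex global minimization. For $n+1$ against $n$ terms and constant variance, we give the unique $T$-optimal design explicitly for every $n$, provided the half-saturation constants lie within a factor $(47+21\sqrt5)/2\approx46.98$ of each other. For arbitrary mixtures and variance functions, we show that a design on the alternation points of the best uniform approximation is optimal up to the factor $7+4\sqrt3\approx13.93$. Both constants are sharp for every $n$: beyond them, the duality between $T$-optimality and uniform approximation can fail. Finally, for $n+1$ against $n$ terms and constant variance, we give an explicit design whose efficiency is bounded below by an absolute constant for all $n$ and all parameter values.

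## 1. Introduction

An experimenter often has to decide how many components a response contains, for example how many classes of binding sites produce a saturation curve. The choice of doses strongly affects this decision; see Bardsley, McGinlay and Roig (1989). The standard design criterion is the $T$-optimality of Atkinson and Fedorov (1975). It fixes one model and maximizes the lack of fit of the best member of the rival model.

Explicit $T$-optimal designs of arbitrary order are known for rivals that are linear in their parameters. Dette, Melas and Shpilev (2012) found them for polynomials of degrees $n-2$ and $n$ up to a critical ratio of coefficients. Dette, Melas and Shpilev (2015) treated Fourier models, and Guchenko and Melas (2017) compared a rational function with a polynomial rival. For nonlinear rivals, which are usual in applications, designs are computed numerically; see Braess and Dette (2013) and Mogalle et al. (2022).

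The explicit solutions rest on the identity
$$\sup_\xi T(\xi)=\Delta^2, \tag{1.1}$$
where $\Delta$ is the uniform distance from the fixed curve to the rival model. Dette and Titoff (2009, Theorem 2.1) state it for general rivals, but their proof uses the form of the equivalence theorem that presupposes a unique best fit. For a nonlinear rival, one must show that the best uniform approximation is a *global* least squares fit for some design, and this may be false.

This paper treats rational rivals of every order. Theorems 3.1 and 3.2 give the $T$-optimal designs and the exact ranges in which (1.1) is guaranteed. They appear to be the first explicit solutions for a rival with arbitrarily many nonlinear parameters. Theorem 4.1 covers the remaining parameters. For $n+1$ against $n$ terms, it shows that the optimal criterion value is governed by the Frobenius norm of a Cauchy matrix, whereas $\Delta$ is governed by its spectral norm.

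Several tools come from other fields. Lemma 2.1 belongs to the classical theory of Markov functions; see Braess (1986). Obtaining a best approximation from an eigenvector goes back to Adamjan, Arov and Krein (1971), Trefethen and Gutknecht (1983) and Glover (1984). The use of Birkhoff's contraction theorem to compute mixed matrix norms is due to Gautier, Hein and Tudisco (2020). Related lower bounds for least squares approximation on the circle are given by Baratchart, Chevillard and Qian (2015).

## 2. The $T$-optimal design problem for a rational rival

Uncorrelated observations are taken at doses $v\in[v_-,v_+]\subset[0,\infty)$. Their variance is proportional to $1/\ell$, where $\ell$ is a known positive continuous function. For $n\ge1$ the competing models are
$$\eta_1(v)=\theta_{1,0}+\int\frac{v}{v+b}\,\tilde\mu(db),\qquad \eta_2(v)=\theta_{2,0}+\sum_{j=1}^n\frac{\theta_{2,j}\,v}{v+b_j}.$$
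Here $\tilde\mu$ is a fixed finite positive measure on $[b_-,b_+]\subset(0,\infty)$ with more than $n$ support points. Our conditions involve only the cross ratio
$$\gamma=\frac{(v_-+b_+)(v_++b_-)}{(v_-+b_-)(v_++b_+)}<\frac{b_+}{b_-}.$$

Put $y=c(v-v_-)/(v_+-v)$ and $\kappa^2=c(v_-+b)/(v_++b)$, where $\kappa>0$ and $c$ is chosen so that $\kappa^2$ ranges over $[\gamma^{-1/2},\gamma^{1/2}]$. Put $x=(y-1)/(y+1)$ and $t=(\kappa^2-1)/(\kappa^2+1)$. Then $v/(v+b)$, $y/(y+\kappa^2)$ and $x/(1-tx)$ are increasing affine functions of each other. We may therefore work on $[-1,1]$ with
$$f(x)=\text{const}+\int_{[-\tau,\tau]}\frac{x\,\mu(dt)}{1-tx},\qquad r(x)=\theta_0+\sum_{j=1}^n\frac{\theta_jx}{1-t_jx},\qquad \gamma=\Big(\frac{1+\tau}{1-\tau}\Big)^2 .$$
Let $\mathcal M_n$ be the set of all such $r$ with $|t_j|<1$. Let $\mathcal M_n^+$ be the subset with $\theta_1,\dots,\theta_n>0$ and distinct $t_j\in(-\tau,\tau)$.

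A design is a probability measure $\xi$ with finite support. It is $T$-optimal if it maximizes
$$T(\xi)=\inf_{r\in\mathcal M_n}\int\ell\,(f-r)^2\,d\xi .$$
Every upper bound on $T$ below uses only members of $\mathcal M_n^+$. The results therefore hold for every rival class between $\mathcal M_n^+$ and $\mathcal M_n$.

Write $\mathcal P_m$ for the real polynomials of degree at most $m$. The divided difference of $1/(1-tx)$ at $z_0,\dots,z_N$ is $t^N/\prod_i(1-tz_i)$. Hence, for nodes in $[-1,1]$, possibly repeated,
$$[z_0,\dots,z_N](Pf)=\int\frac{t^{N-1}P(1/t)}{\prod_i(1-tz_i)}\,\mu(dt),\qquad P\in\mathcal P_{N-1}. \tag{2.1}$$

**Lemma 2.1.** *Let $r=p/q$, where $p,q\in\mathcal P_m$, $m\le n$, and $q$ has no zero in $[-1,1]$. Then $f-r$ has at most $2m+1$ zeros in $[-1,1]$, counted with multiplicity. If it has $2n+1$, then $r\in\mathcal M_n^+$.*

*Proof.* At $2m+2$ zeros, the divided difference of $q^2f$ would equal that of $pq$, which is zero. By (2.1) it is positive.

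At $2n+1$ zeros $z_i$, take $P\in q\mathcal P_{n-1}$ in (2.1). This shows that $t^nq(1/t)$ is the $n$th orthogonal polynomial of $\mu(dt)/\prod_i(1-tz_i)$. Its zeros $t_j$ are simple and lie in $(-\tau,\tau)$. Applying (2.1) to both $f$ and $r$ shows that the numbers $\theta_j/\prod_i(1-t_jz_i)$ are the Gauss quadrature weights, which are positive. $\square$

By Chebyshev's theorem [Achieser (1956), Sections 33–34], a unique $r_*=p/q$ with $p,q\in\mathcal P_n$ minimizes $\max\sqrt\ell\,|f-r|$. It is characterized by alternation of the weighted error at $n+m+2$ extremal points, where $m$ is its degree in lowest terms. Lemma 2.1 gives $m=n$ and $r_*\in\mathcal M_n^+$. Put $e_*=f-r_*$ and $\Delta=\max\sqrt\ell\,|e_*|$. Clearly $T\le\Delta^2$.

Fix alternation points $x_0<\dots<x_{2n+1}$ and put $c_i=1/\prod_{k\ne i}(x_i-x_k)$. By (2.1),
$$\langle p,q\rangle=\sum_i c_if(x_i)p(x_i)q(x_i)$$
is an inner product on $\mathcal P_n$. Let $q_*$ be the denominator of $r_*$, positive on $[-1,1]$ and of unit norm. Then $\langle p,q_*\rangle=\sum_i c_ie_*(x_i)p(x_i)q_*(x_i)$. Both $c_i$ and $e_*(x_i)$ alternate in sign, so the numbers
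$$\omega_i^*=c_ie_*(x_i)q_*^2(x_i)=\frac{\Delta\,|c_i|\,q_*^2(x_i)}{\sqrt{\ell(x_i)}} \tag{2.2}$$
are positive and sum to one. We call the design $\xi^*$ with these weights the *Chebyshev design*.

Transfer the inner product to $\mathcal H=\mathcal P_n/q_*$ by setting $\|q/q_*\|=\|q\|$. Then $\langle g,1\rangle=\int g\,d\xi^*$. Let $K$ be the reproducing kernel of $\mathcal H$. As an operator on $L^2(\xi^*)$, it is positive semidefinite of rank $n+1$, and $K1=1$. Denote its nonzero eigenvalues by $\rho_0=1$ and $\rho_1\ge\dots\ge\rho_n$. They are the stationary values of $\int g^2d\xi^*/\|g\|^2$ on $\mathcal H$.

Let $s_0,\dots,s_n\in[-\tau,\tau]$ be the Gauss nodes of $\mu(dt)/\prod_i(1-tx_i)$, and put $Q(x)=\prod_l(1-s_lx)$. By (2.1), the polynomials $Q(x)/(1-s_lx)$ are orthogonal. If their squared norms are $1/\alpha_l$, then
$$K(x,x')=\frac{Q(x)Q(x')}{q_*(x)q_*(x')}\sum_{l=0}^n\frac{\alpha_l}{(1-s_lx)(1-s_lx')}>0 . \tag{2.3}$$

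**Lemma 2.2.** *(a) If $\xi$ has weights $\omega_i>0$ at the points $x_i$, then $T(\xi)=\Delta^2/M$, where*
$$M=\max_{\|g\|=1}\sum_i\frac{\omega_i^{*2}}{\omega_i}\,g^4(x_i).$$
*(b) We have $T(\xi^*)=\Delta^2$ if and only if*
$$\int g^4\,d\xi^*\le\|g\|^4\qquad\text{for all }g\in\mathcal H. \tag{2.4}$$
*This inequality fails if $\rho_1>1/3$.*

*(c) Suppose that $\ell e_*^2<\Delta^2$ outside the points $x_i$, as is always the case for $\ell\equiv1$. If (2.4) holds, then $\xi^*$ is the unique $T$-optimal design. Otherwise $\sup T<\Delta^2$.*

*Proof.* (a) Let $r=p/q\in\mathcal M_n$ with $\|q\|=1$. Since $\sum_i c_i(pq)(x_i)=0$,
$$1=\Big(\sum_ic_iq^2(x_i)(f-r)(x_i)\Big)^2\le\sum_i\frac{c_i^2q^4(x_i)}{\omega_i\ell(x_i)}\int\ell(f-r)^2d\xi .$$
By (2.2) the last sum is at most $M/\Delta^2$, so $T(\xi)\ge\Delta^2/M$.

Conversely, let $g=q/q_*$ attain $M$, and put $\pi_i=\omega_i^{*2}/\omega_i$. The Lagrange condition is
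$$Mg=\sum_i\pi_ig^3(x_i)K(\cdot,x_i).$$
Define $\tilde g$ by the same formula with $|g|^3$ in place of $g^3$. Hölder's inequality gives
$$M\|\tilde g\|^2=\sum_i\pi_i|g(x_i)|^3\tilde g(x_i)\le M\|\tilde g\|.$$
Since $K>0$, values $g(x_i)$ of opposite signs would give $\|\tilde g\|>\|g\|=1$. We may therefore assume that $g=\tilde g>0$ on $[-1,1]$.

Put $e_i=\Delta^2c_iq^2(x_i)/(M\omega_i\ell(x_i))$. The Lagrange condition becomes
$$\sum_ic_i\,(f(x_i)-e_i)\,q(x_i)\,p(x_i)=0,\qquad p\in\mathcal P_n. \tag{2.5}$$
By a dimension count, $\mathcal P_n$ is its own orthogonal complement for the bilinear form on $\mathbb R^{2n+2}$ with coefficients $c_i$. Hence some $r\in\mathcal P_n/q$ satisfies $(f-r)(x_i)=e_i$ for all $i$. The $e_i$ alternate in sign, so $r\in\mathcal M_n^+$ by Lemma 2.1. Finally, $\sum_i\omega_i\ell(x_i)e_i^2=\Delta^2/M$.

(b) The equivalence follows from (a). Let $g_1\perp1$ be a unit eigenfunction for $\rho_1$. For $g=1+\varepsilon g_1$, the two sides of (2.4) are $1+6\rho_1\varepsilon^2+O(\varepsilon^3)$ and $(1+\varepsilon^2)^2$.

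(c) On the set of all probability measures, $T$ is weakly upper semicontinuous and so has a maximizer. Any maximizer $\xi$ with $T(\xi)=\Delta^2$ is supported on the $x_i$ and has $r_*$ as a least squares fit. The tangent space of $\mathcal M_n^+$ at $r_*$ is $\mathcal P_{2n}/q_*^2$. The normal equations therefore give $\omega_i\ell(x_i)e_*(x_i)/q_*^2(x_i)\propto c_i$, that is, $\xi=\xi^*$. Both conclusions now follow from (b).

If $\ell\equiv1$, Lemma 2.1 shows that $e_*+\Delta$ and $e_*-\Delta$ have at most $4n+2$ zeros together. The $x_i$ account for all of them, because interior extremal points are multiple zeros. $\square$

## 3. $T$-optimal designs for small values of $\gamma$

We use two classical facts. The first is Birkhoff's (1957) theorem. If a positive matrix $K$ has all cross ratios $K_{ij}K_{kl}/(K_{il}K_{kj})$ at most $R^2$, then for positive vectors
$$\operatorname{osc}\log\frac{K\beta}{K\beta'}\le\frac{R-1}{R+1}\operatorname{osc}\log\frac{\beta}{\beta'},$$
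where $\operatorname{osc}=\max-\min$.

The second is Kantorovich's inequality. If a complex random variable $Z$ lies in the disc with diameter $[A_1,A_2]\subset(0,\infty)$, then
$$E|Z|^2\le(A_1+A_2)|EZ|-A_1A_2\le\frac{(A_1+A_2)^2}{4A_1A_2}|EZ|^2. \tag{3.1}$$

**Lemma 3.1.** *Let $K$ be a positive semidefinite kernel with positive entries on a finite probability space. Suppose that $K1=1$ and that all cross ratios are at most $R^2$, where $R>1$. Then $\|K\beta\|_{L^p}^2\le E(\beta K\beta)$ for all $\beta$, with $p=2R/(R-1)$.*

*Proof.* Let $2<s<p$, and let $s'$ be the conjugate exponent. A maximizer of $E(\beta K\beta)$ on the unit sphere of $L^{s'}$ can be taken nonnegative. It satisfies $\beta\propto(K\beta)^{s-1}$ and is therefore positive. Since $(s-1)(R-1)/(R+1)<1$, Birkhoff's theorem with $\beta'=1$ forces it to be constant. Hence $E(\psi K\psi)\le\|\psi\|_{L^{s'}}^2$ for all $\psi$.

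The Cauchy–Schwarz inequality now gives $\{E(\psi K\beta)\}^2\le E(\beta K\beta)\|\psi\|_{L^{s'}}^2$. Use duality and let $s\uparrow p$. $\square$

**Theorem 3.1.** *(a) If $\gamma\le7+4\sqrt3$, then for all $n$, $\mu$ and $\ell$ the Chebyshev design is $T$-optimal and $T(\xi^*)=\Delta^2$. For $\ell\equiv1$ it is the only $T$-optimal design.*

*(b) For every $n$ and every $\gamma>7+4\sqrt3$, there are $\mu$ and $\ell$ with $\sup T<\Delta^2$.*

*Proof.* (a) Fix $x,x',z,z'\in[-1,1]$. Give the index $l$ probability proportional to $\alpha_l/\{(1-s_lx')(1-s_lz')\}$, and put
$$X=\frac{1-s_lx'}{1-s_lx},\qquad Z=\frac{1-s_lz'}{1-s_lz}.$$
Both variables lie in $[\gamma^{-1/2},\gamma^{1/2}]$. By (2.3), the Cauchy–Schwarz inequality and (3.1),
$$\frac{K(x,z)K(x',z')}{K(x,z')K(x',z)}=\frac{E(XZ)}{EX\,EZ}\le\frac{(\gamma+1)^2}{4\gamma}\le4 .$$
Every $g\in\mathcal H$ has the form $K\beta$, and then $\|g\|^2=\int\beta K\beta\,d\xi^*$. Lemma 3.1 with $R=2$ gives (2.4), and Lemma 2.2 applies.

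(b) Here $\tau^2>1/3$. Fix nodes $-1=x_0<\dots<x_{2n+1}=1$. Let $\mu$ have atoms $-\tau=s_0<\dots<s_n=\tau$, with masses chosen so that $\alpha_0=\alpha_n=1$ and the other $\alpha_l$ equal $\varepsilon$. Define $e_i$ by $c_ie_iQ^2(x_i)=1$ at the endpoints and $c_ie_iQ^2(x_i)=\varepsilon$ elsewhere.

In the orthonormal basis $\sqrt{\alpha_l}\,Q/(1-s_lx)$, the form $\sum_i c_ie_iq^2(x_i)$ has a matrix with positive entries. Its top eigenvector $q$ is therefore positive on $[-1,1]$. As $\varepsilon\to0$, the ratio of the second eigenvalue to the first tends to $\tau^2$.

Rescale the $e_i$ so that the first eigenvalue is one. Then (2.5) holds, so some $r\in\mathcal P_n/q$ has residuals $e_i$. Take
$$\ell=\Big\{(f-r)^2+\prod_i(x-x_i)^2\Big\}^{-1}.$$
By alternation, $r=r_*$, and the $x_i$ are the only extremal points. For small $\varepsilon$ we have $\rho_1>1/3$, so Lemma 2.2 gives the assertion. $\square$

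For constant variance and adjacent orders, the design can be written down and the range of $\gamma$ is larger. Assume that
$$\ell\equiv1,\qquad f=\text{const}+\sum_{l=0}^nh_l\,\frac{y}{y+\kappa_l^2},\qquad\kappa_0<\dots<\kappa_n. \tag{3.2}$$
Here $h_l>0$ is the rise of the $l$th term over the dose range. Define the positive definite Cauchy matrix
$$G_{lk}=\sqrt{d_ld_k}\;\frac{2\sqrt{\kappa_l\kappa_k}}{\kappa_l+\kappa_k},\qquad d_l=\frac2{h_l}\prod_{k\ne l}\Big(\frac{\kappa_l+\kappa_k}{\kappa_l-\kappa_k}\Big)^2 .$$
Let $\lambda_0>\lambda_1\ge\dots\ge\lambda_n$ be its eigenvalues, and let $(\sqrt{\nu_l})$ be the positive unit eigenvector for $\lambda_0$. Put
$$a_l=\frac{\kappa_l-1}{\kappa_l+1},\qquad a=\frac{\gamma^{1/4}-1}{\gamma^{1/4}+1},\qquad m_l=\sqrt{d_l(1-a_l^2)\nu_l/\lambda_0},$$
so that $|a_l|\le a$. The zeros $z_1,\dots,z_n$ of $\sum_l m_l/(z-a_l)$ strictly interlace the $a_l$. Let $\mathcal A$ consist of the $2n+1$ numbers $a_l$ and $z_j$, and put
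$$P_\alpha(x)=\frac{1-\alpha^2}{1+\alpha^2-2\alpha x},\qquad V=\sum_l\nu_lP_{a_l}.$$

**Theorem 3.2.** *Assume (3.2).*

*(a) We have $\Delta=1/\lambda_0$. The points and weights of the Chebyshev design are given by*
$$\sum_{\alpha\in\mathcal A}\arccos\frac{(1+\alpha^2)x_i-2\alpha}{1+\alpha^2-2\alpha x_i}=(2n+1-i)\pi,\qquad\omega_i^*=\frac{\epsilon_i\,V(x_i)}{\sum_{\alpha\in\mathcal A}P_\alpha(x_i)}, \tag{3.3}$$
*where $\epsilon_0=\epsilon_{2n+1}=1/2$ and the other $\epsilon_i$ equal $1$. Moreover,*
$$\rho_j=\frac{2\lambda_j}{\lambda_0+\lambda_j},\qquad K(x,x')=\frac{\sum_l\nu_lP_{a_l}(x)P_{a_l}(x')}{V(x)V(x')} . \tag{3.4}$$

*(b) If $\gamma\le(47+21\sqrt5)/2$, then (3.3) is the unique $T$-optimal design, and its criterion value is $\lambda_0^{-2}$.*

*(c) For every $n$ and every larger $\gamma$, there is a model (3.2) for which (3.3) is not $T$-optimal and $\sup T<\Delta^2$.*

*Proof.* (a) Substitute $x=(\zeta+1/\zeta)/2$. Values at $a_l$ refer to the variable $\zeta$. Put
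$$O(\zeta)=\sum_l\frac{m_l}{1-a_l\zeta},\qquad\tilde O(\zeta)=\sum_l\frac{m_l}{\zeta-a_l},\qquad B(\zeta)=\prod_{\alpha\in\mathcal A}\frac{\zeta-\alpha}{1-\alpha\zeta}.$$
The function $O$ has no zero in the closed unit disc. We have $B=B_1^2\tilde O/O$, where $B_1$ is the product over the $a_l$ alone. Since
$$G_{lk}=\frac{\sqrt{d_l(1-a_l^2)\,d_k(1-a_k^2)}}{1-a_la_k}, \tag{3.5}$$
the eigenvector equation reads $m_lO(a_l)=\nu_l$.

The residue of $f$ at $a_l$ is $h_l(1-a_l^2)/4$. The residue of $1/B$ there is
$$\frac{O(a_l)}{m_lB_1'(a_l)^2}=\frac{\lambda_0h_l(1-a_l^2)}{2}.$$
So $f-(B+1/B)/(2\lambda_0)$ has only simple poles at the $z_j$ and $1/z_j$, and it belongs to $\mathcal M_n$. On the unit circle, $\operatorname{Re}B$ alternates between $\pm1$ at the points in (3.3). Hence $e_*=\operatorname{Re}B/\lambda_0$ and $\Delta=1/\lambda_0$.

For $\beta\in\mathbb R^{n+1}$ define
$$u(\zeta)=\frac1{O(\zeta)}\sum_l\frac{m_l\beta_l}{1-a_l\zeta}. \tag{3.6}$$
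Let $E$ denote averaging over $l$ with weights $\nu_l$, functions being evaluated at $a_l$. If $\psi$ is holomorphic on the closed disc, Cauchy's formula gives
$$\frac1{2\pi}\int_{|\zeta|=1}\psi\,\bar u\,|O|^2\,|d\zeta|=E(\psi\beta). \tag{3.7}$$
Taking $\beta=1$ shows that $|O|^2=V$ on the circle.

Let $w$ be the measure defined by (3.3). Let $\varphi$ be a rational function of $x$ without poles on $[-1,1]$. Then
$$\int\varphi\,dw=\sum_{|\zeta|<1}\operatorname{Res}\,\varphi O\tilde O\,\frac{1+B^2}{1-B^2},\qquad\int\varphi B\,dw=\sum_{|\zeta|<1}\operatorname{Res}\,\varphi O\tilde O\,\frac{2B}{1-B^2}. \tag{3.8}$$
Indeed, both differentials are invariant under $\zeta\mapsto1/\zeta$, so their residues inside and outside the circle have equal sums. At the $4n+2$ points where $B^2=1$, the residues are $-\varphi V/\sum_\alpha P_\alpha$ and $B$ times this quantity, respectively.

The functions $\tilde O$ and $B$ vanish at each $z_j$, and $B$ vanishes at each $a_l$. This has three consequences.

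- If $\varphi$ is a product of at most three members of $\mathcal H$, then $\varphi O\tilde OB^2$ is holomorphic in the disc. Hence $\int\varphi\,dw=(2\pi)^{-1}\int\varphi|O|^2|d\zeta|$. In particular, $w$ has mass one.
- If $\varphi\in\mathcal P_{2n}/q_*^2$, the second sum in (3.8) vanishes. Hence $w\{x_i\}\propto|c_i|q_*^2(x_i)$, and $w=\xi^*$.
- For $g\in\mathcal H$, (2.2) and the residues at the $a_l$ give $\|g\|^2=\lambda_0\int fg^2B\,dw=Eg^2$.

The functions $\nu_lP_{a_l}/V$ lie in $\mathcal H$ and equal $\delta_{lk}$ at $a_k$. This gives the formula for $K$.

Finally, (3.6) gives $u(1/a_l)=\beta_l$ and $u(a_l)=(S\beta)_l$. Here $S$ is the operator on $L^2(\nu)$ with kernel
$$S_{lk}=\frac{1}{O(a_l)O(a_k)(1-a_la_k)}.$$
We have $S1=1$, and $S$ is similar to $G/\lambda_0$ by (3.5). The function $g=\{u(\zeta)+u(1/\zeta)\}/2$ lies in $\mathcal H$. By (3.7) it satisfies $\int g\,d\xi^*=Eu=E\beta$, and
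$$\|g\|^2=\tfrac14E(u+\beta)^2,\quad\int g^2d\xi^*=\tfrac12E(u^2+u\beta),\quad\int g^3d\xi^*=\tfrac14E(u^3+3u^2\beta). \tag{3.9}$$
The first identity shows that $\beta\mapsto g$ is a bijection onto $\mathcal H$. The first two give the formula for $\rho_j$.

(b) The assumption is equivalent to $a^2\le1/5$. The Appendix derives (2.4) from (3.9) in this case, and Lemma 2.2 completes the proof.

(c) Take $a_0=-a$ and $a_n=a$. Choose the $h_l$ so that $d_0=d_n=1$ and the other $d_l$ equal $\varepsilon$. As $\varepsilon\to0$, we have $\lambda_1/\lambda_0\to a^2>1/5$ and $\nu_0,\nu_n\to1/2$. So $\rho_1$ has a limit above $1/3$, and $\sup T<\Delta^2$ for small $\varepsilon$.

The $x_i$ converge to distinct points, the weights have positive limits, and $K\to1+\tau^2xx'$. For the limiting kernel, the maximum of $\int g^4d\xi^*$ on the unit ball exceeds one. Its maximizers are therefore nonconstant affine functions, for which $g^4$ is strictly convex. By compactness, for small $\varepsilon$ every maximizer in Lemma 2.2(a) at $\xi^*$ satisfies $[x_0,x_1,x_2]g^4>0$.

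Add a small positive multiple of the coefficients of this divided difference to $\omega_0^*,\omega_1^*,\omega_2^*$. The total mass is unchanged. At every maximizer, the sum defining $M$ has derivative $-[x_0,x_1,x_2]g^4<0$ in this direction. Hence $M$ decreases and $T$ increases. $\square$

As $\gamma\to1$, the design (3.3) tends to the classical design for polynomials of degrees $2n$ and $2n+1$, supported at the points $\cos(i\pi/(2n+1))$.

**Example 3.1.** Let $n=1$, $h_0=h_1$ and $a_1=-a_0=a$. The design (3.3) has weight $(1+a^2)/(6+2a^2)$ at each of $\pm1$ and weight $1/(3+a^2)$ at each of $\pm(1+a^2)/2$.

Take $\eta_1(v)=v/(v+1)+v/(v+10)$ with $v_-=0$ and $v_+\to\infty$. The optimal doses tend to $0$, $0.947$, $10.56$ and $\infty$, with weights $0.175$, $0.325$, $0.325$ and $0.175$.

## 4. Designs for large values of $\gamma$

Beyond the critical values we keep the support of $\xi^*$ and change the weights. Put $k(x)=\int K^2(x,x')\,\xi^*(dx')$, so that $\int k\,d\xi^*=\sum_j\rho_j^2$. Let $\xi^\sharp$ have weights
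$$\omega_i^\sharp=\frac{\omega_i^*\,k(x_i)}{\sum_{j=0}^n\rho_j^2}.$$
Under (3.2), this design is explicit by (3.3) and (3.4).

**Theorem 4.1.** *(a) For all $n$, $\mu$, $\ell$ and $\gamma$, we have $T(\xi^\sharp)\ge\Delta^2/\sum_j\rho_j^2$.*

*(b) There is an absolute constant $C$ such that every model (3.2) satisfies*
$$\frac1{4\operatorname{tr}G^2}\le T(\xi^\sharp)\le\sup_\xi T(\xi)\le\frac C{\operatorname{tr}G^2}.$$

*Proof.* (a) Let $\|g\|=1$ and $\psi=g^2/k$. Consider the operator $A=\int\psi(x)\,K(\cdot,x)\otimes K(\cdot,x)\,\xi^*(dx)$ on $\mathcal H$. Then
$$\Big(\int\frac{g^4}k\,d\xi^*\Big)^2=\langle Ag,g\rangle^2\le\operatorname{tr}A^2=\iint K^2(x,x')\psi(x)\psi(x')\,d\xi^*d\xi^*\le\int k\psi^2d\xi^*=\int\frac{g^4}k\,d\xi^* .$$
So $\int g^4/k\,d\xi^*\le1$, and Lemma 2.2(a) applies.

(b) The lower bound follows from (a), since $\rho_j/\Delta\le2\lambda_j$. For the upper bound we construct rivals whose errors are concentrated on different parts of the design space.

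Split the indices into blocks $I_1,I_2,\dots$ as follows. Let $\kappa_{(j)}$ be the smallest $\kappa_l$ not yet used, and let $I_j=\{l:\kappa_{(j)}\le\kappa_l<2\kappa_{(j)}\}$. Put $D_j=\sum_{l\in I_j}d_l$ and $\kappa_{(0)}=0$. Since $\kappa_{(j+1)}\ge2\kappa_{(j)}$,
$$\operatorname{tr}G^2\le\sum_{i,j}D_iD_j\min(1,2^{3-|i-j|})\le9\sum_jD_j^2 . \tag{4.1}$$

Fix $j$, and write $\kappa=\kappa_{(j)}$ and $\kappa'=\kappa_{(j-1)}$. With $s^2=-y$, define
$$\Psi(y)=\frac{F+1/F}2\cdot\frac{y^2}{(y+\kappa'^2)^2(y+\kappa^2)^2},\qquad F=\prod_{\kappa_l\notin\{\kappa,\kappa'\}}\Big(\frac{\kappa_l+s}{\kappa_l-s}\Big)^2 .$$
The factor $(F+1/F)/2$ is rational in $y$. It has modulus at most one for $y\ge0$ and is positive for $y<0$.

The poles of $\Psi$ are double and lie at the points $-\kappa_l^2$. By the definition of $d_l$, the coefficient $\psi_l$ of $(y+\kappa_l^2)^{-2}$ satisfies
$$\psi_l\ge\frac{4h_ld_l\kappa_l^8}{(\kappa_l+\kappa')^4(\kappa_l+\kappa)^4}.$$
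Equality holds unless $\kappa_l\in\{\kappa,\kappa'\}$, where we have dropped the term $1/F$. Put
$$W(y)=\sum_l\frac{\psi_l}{h_l\kappa_l^2\,(y+\kappa_l^2)},\qquad r_j=f+\frac\Psi W .$$
The poles at the $-\kappa_l^2$ cancel, and $r_j$ is bounded at infinity. Its remaining poles are the $n$ simple zeros of $W$, which interlace the $-\kappa_l^2$. The residues there are $\Psi/W'<0$. Hence $r_j\in\mathcal M_n^+$.

For $l\in I_j$ we have $\kappa_l+\kappa'\le\frac32\kappa_l$ and $\kappa_l+\kappa\le3\kappa$. Keeping only these terms gives $W\ge D_j/\{103\,\kappa^2(y+\kappa^2)\}$ for $y\ge0$. Therefore
$$D_j|f-r_j|\le103\,\phi_j,\qquad\phi_j=\frac{y}{y+\kappa'^2}\cdot\frac{\kappa^2}{y+\kappa^2}\le\frac43\Big(\frac y{y+\kappa'^2}-\frac y{y+\kappa^2}\Big),$$
where $y/(y+0)$ is read as $1$. The last bound telescopes and $\phi_j\le1$, so $\sum_j\phi_j^2\le4/3$. For every design $\xi$ it follows that
$$T(\xi)\sum_jD_j^2\le\int\sum_jD_j^2(f-r_j)^2\,d\xi\le\tfrac43\cdot103^2 .$$
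Together with (4.1), this proves the assertion with $C=12\cdot103^2$. $\square$

Under (3.2), the ratio $\Delta^2/\sup T$ is thus comparable to $\sum_j(\lambda_j/\lambda_0)^2$. This sum tends to $n+1$ when the $h_l$ are equal and the ratios $\kappa_{l+1}/\kappa_l$ tend to infinity. So (1.1) can be wrong by a factor of order $n$.

Our value of $C$ is large, and part (a) gives much better numbers for moderate $\gamma$. Let $D=\operatorname{diag}(a_l)$. By (3.5), $G-DGD$ has rank one, so Weyl's inequality gives $\lambda_{j+1}\le a^2\lambda_j$. Hence $\rho_j\le2a^{2j}/(1+a^{2j})$. For every $n$, the efficiency of $\xi^\sharp$ under (3.2) is therefore at least $0.83$ if $\gamma\le100$, and at least $0.61$ if $\gamma\le1000$.

**Example 4.1.** The change of weights can be essential. Let $n=1$, fix $h_1>h_0$, take $\kappa_1=1/\kappa_0=\gamma^{1/4}$, and let $\gamma\to\infty$. Then $\nu_1\asymp\gamma^{-1/2}$ and $V(1)\asymp\gamma^{-1/4}$. By (3.3) and (3.4), $\omega_3^*\asymp\gamma^{-1/2}$ and $K(1,1)\asymp\gamma^{1/2}$.

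Taking $g\propto K(\cdot,1)$ in Lemma 2.2(a) gives $T(\xi^*)=O(\gamma^{-1/2})\Delta^2$. In contrast, $T(\xi^\sharp)\ge\Delta^2/2$.

## 5. Concluding remarks and further discussion

The method also applies to sums of Michaelis–Menten terms, where neither model has an intercept. Compute $\gamma$ with $v_-=0$. Suppose that the weighted error of some rival attains its maximal modulus, with alternating signs, at $2n+1$ positive doses. Add $v=0$ as the node $x_0$. Every residual vanishes there, so $\omega_0^*=0$ and this node drops out of the lower bound in Lemma 2.2(a). The proof of Theorem 3.1(a) then shows that the design (2.2) on the other $2n+1$ points is $T$-optimal for $\gamma\le7+4\sqrt3$.

Three questions remain open. First, beyond the critical values we have an efficient design but no exact optimum. Second, for constant variance and mixtures with more than $n+1$ terms, we know only that the critical value lies between the two constants of Section 3. Third, our reduction uses squares of polynomials and does not cover sums of exponentials.

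## Appendix: Proof of inequality (2.4) for $a^2\le1/5$

By homogeneity it suffices to treat $c+g$, where $c\in\mathbb R$ and $g$ is as in (3.9) with $E\beta=0$ and $E(u\beta)=1$. Write
$$s_k=Eu^k,\qquad\delta=1-5s_2,\qquad\varepsilon=E\beta^2-5,\qquad N=\|g\|^2,\qquad H_k=\int g^k\,d\xi^* .$$
The cross ratios of $S$ are at most $\{(1+a^2)/(1-a^2)\}^2\le9/4$.

*Step 1: second moments.* Put $u_0=u(0)$ and $u_1=(u-u_0)/\zeta$. Then $u_1$ has the form (3.6) with coefficients $\beta_{1,l}=a_l(\beta_l-u_0)$. By (3.7),
$$E(u_1\beta_1)=\frac1{2\pi}\int|u-u_0|^2|O|^2|d\zeta|=1+u_0^2 .$$
Since $0\le S\le I$,
$$s_2+u_0^2=E(u-u_0)^2\le\tfrac15Eu_1^2\le\tfrac15(1+u_0^2).$$
Thus $4u_0^2\le\delta<1$. Also $E\beta^2\ge1/s_2=5/(1-\delta)$, so $\varepsilon\ge5\delta$. By (3.9), $N=(7.2+\varepsilon-\delta/5)/4\ge1.8+0.24\varepsilon$. Hence
$$N^2\ge3.24+0.864\,\varepsilon. \tag{A.1}$$

*Step 2: fourth moments.* For $|\zeta|=1$ we have $u_1(\zeta)=E(\beta_1Z)/EZ$, where $Z_l=1/\{O(a_l)(1-a_l\zeta)\}$. The values $Z_l$ lie in a disc as in (3.1), with
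$$\frac{A_2}{A_1}\le\frac{1+a^2}{1-a^2}\cdot\frac{1+a}{1-a}<4 .$$
Hence $|u_1|^2\le\frac{25}{16}E\beta_1^2\le\frac5{16}(5+\varepsilon+u_0^2)$ on the circle. It follows that
$$|u|^2\le5u_0^2+\tfrac54|u_1|^2\le0.391(5+\varepsilon)+1.35\,\delta .$$
As $H_2=(1+s_2)/2\le0.6$, we obtain
$$H_4\le1.173+0.235\,\varepsilon+0.81\,\delta. \tag{A.2}$$

Averaging $S_{ll}S_{jk}\le\frac94S_{lj}S_{lk}$ over $j$ and $k$ gives $S_{ll}\le9/4$. The kernel $S_{lk}-1$ is positive semidefinite, so $u^2(a_l)\le(S_{ll}-1)E(u\beta)\le5/4$. Therefore $s_4\le\frac54s_2\le\frac14$.

*Step 3: the third moment.* Lemma 3.1 with $R=3/2$ gives $E(1+tu)^6\le(1+t^2)^3$ for real $t$. Since $(1+z)^6\ge1+6z+15z^2+20z^3+6z^4$ for real $z$, this implies
$$20s_3t\le3\delta+(3-6s_4)t^2+t^4.$$
Take $t=\pm\sqrt\delta$, or let $t\to0$ if $\delta=0$. The result is
$$20|s_3|\le\sqrt\delta\,(6+\delta-6s_4). \tag{A.3}$$

*Step 4: conclusion.* Put $\chi=\beta-5u$. By (3.9),
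$$2N-6H_2=\tfrac12E\chi^2+3\delta,\qquad4H_3=16s_3+3E\{(u^2-s_2)\chi\}.$$
The arithmetic–geometric mean inequality and (A.3) give
$$|4cH_3|\le c^2\big(\tfrac12E\chi^2+3\delta\big)+J,\qquad J=\tfrac92(s_4-s_2^2)+\tfrac4{75}(6+\delta-6s_4)^2 .$$
The expression $J$ is convex in $s_4$, so it suffices to bound it at $s_4=0$ and $s_4=1/4$. Using $\delta^2\le\delta$ and $\frac92s_2^2\ge0.18-0.36\delta$, we find $J\le2.025+1.06\delta$. By (A.1) and (A.2),
$$\begin{aligned}\|c+g\|^4-\int(c+g)^4d\xi^*&=c^2(2N-6H_2)-4cH_3+N^2-H_4\\&\ge N^2-H_4-J\\&\ge0.042+0.629\,\varepsilon-1.87\,\delta .\end{aligned}$$
This is positive because $\varepsilon\ge5\delta$. $\square$

## References

Achieser, N. I. (1956). *Theory of Approximation.* Ungar, New York.

Adamjan, V. M., Arov, D. Z. and Krein, M. G. (1971). Analytic properties of Schmidt pairs for a Hankel operator and the generalized Schur–Takagi problem. *Math. USSR-Sb.* **15** 31–73.

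Atkinson, A. C. and Fedorov, V. V. (1975). The design of experiments for discriminating between two rival models. *Biometrika* **62** 57–70.

Baratchart, L., Chevillard, S. and Qian, T. (2015). Minimax principle and lower bounds in $H^2$-rational approximation. arXiv:1501.01161.

Bardsley, W. G., McGinlay, P. B. and Roig, M. G. (1989). Optimal design for model discrimination using the $F$-test with non-linear biochemical models. *J. Theoret. Biol.* **139** 85–102.

Birkhoff, G. (1957). Extensions of Jentzsch's theorem. *Trans. Amer. Math. Soc.* **85** 219–227.

Braess, D. (1986). *Nonlinear Approximation Theory.* Springer, Berlin.

Braess, D. and Dette, H. (2013). Optimal discriminating designs for several competing regression models. arXiv:1306.1320.

Dette, H., Melas, V. B. and Shpilev, P. (2012). $T$-optimal designs for discrimination between two polynomial models. *Ann. Statist.* **40** 188–205.

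Dette, H., Melas, V. B. and Shpilev, P. (2015). $T$-optimal discriminating designs for Fourier regression models. arXiv:1512.07441.

Dette, H. and Titoff, S. (2009). Optimal discrimination designs. *Ann. Statist.* **37** 2056–2082.

Gautier, A., Hein, M. and Tudisco, F. (2020). Computing the norm of nonnegative matrices and the log-Sobolev constant of Markov chains. arXiv:2002.02447.

Glover, K. (1984). All optimal Hankel-norm approximations of linear multivariable systems and their $L^\infty$-error bounds. *Internat. J. Control* **39** 1115–1193.

Guchenko, R. A. and Melas, V. B. (2017). $T$-optimal designs for discrimination between rational and polynomial models. *Vestnik St. Petersburg Univ. Math.* **50**.

Mogalle, D., Seufert, P., Schwientek, J., Bortz, M. and Küfer, K.-H. (2022). Computing T-optimal designs via nested semi-infinite programming and twofold adaptive discretization. arXiv:2208.13439.

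Trefethen, L. N. and Gutknecht, M. H. (1983). The Carathéodory–Fejér method for real rational approximation. *SIAM J. Numer. Anal.* **20** 420–436.
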